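\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\midp}{mid}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Min}{Min}

\begin{document}

\title[Asymptotic local connectivity of boundaries]{Asymptotic local connectivity of the various boundaries of relatively hyperbolic and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be hyperbolic relative to virtually special subgroups. The $\CAT(0)$ boundaries of $G$ have the Bowditch boundary as a common quotient, but they need not be homeomorphic. We prove that an asymptotic form of local connectivity holds for all of them or for none. For a special group with a Morse element, we show that if a Tits ball of radius less than $\pi$ separates the cubical boundary, then every $\CAT(0)$ boundary is separated by such a ball and fails to be locally connected. The key result is that the subsets of an asymptotic cone of $G$ in which all geodesics can be extended do not depend on the $\CAT(0)$ structure.
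\end{abstract}

\maketitle

\section{Introduction}

The boundary of a one-ended hyperbolic group is locally connected, by work of Bestvina--Mess \cite{BM}, Bowditch and Swarup \cite{Sw}. For $\CAT(0)$ groups there are two complications. Mihalik--Ruane \cite{MR} found splittings that force a boundary not to be locally connected, and Croke--Kleiner \cite{CK} found a group with non-homeomorphic boundaries. Call a proper $\CAT(0)$ space with a geometric $G$--action a \emph{model} of $G$. Can local connectivity of the boundary depend on the model?

Tran \cite{Tr} proved that the Bowditch boundary of a relatively hyperbolic group is a quotient of the boundary of every model. With the help of this theorem, Hruska--Ruane \cite{HR} determined which groups with isolated flats have locally connected boundary; see also Ben-Zvi \cite{BZ}. Those groups have only one boundary. Here we allow arbitrary virtually special peripheral subgroups, among them the Croke--Kleiner group. By a \emph{special} group we mean a subgroup of a right-angled Artin group acting cocompactly on a convex subcomplex of the universal cover of the Salvetti complex \cite{HW}. We call such a subcomplex a \emph{core}.

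Local connectivity of $\partial X$ says, roughly, that the infinite extensions of a long segment can be joined through approximate extensions. We study the same requirement for extensions that double the segment. Write $\midp(p,y)$ for the midpoint of $[p,y]$ and put
\[\Omega(p,m;s)=\{\,y\in X\mid d(\midp(p,y),m)<s\,\}.\]
We call $X$ \emph{asymptotically locally connected} (ALC) if for each $\epsilon>0$ there are $\delta\in(0,\epsilon)$ and $R_0$ such that $\Omega(p,m;\delta R)$ lies in one path component of $\Omega(p,m;\epsilon R)$ whenever $R\geq R_0$ and $d(p,m)\leq R$. This is modelled on the condition $(\ddagger)$ of \cite{BM}. A \emph{Tits ball} is a set $\{\zeta\in\partial X\mid\angle(\xi,\zeta)\leq\theta\}$ with $\theta<\pi$.

\begin{main}
\leavevmode
\begin{enumerate}
\item Let $G$ be hyperbolic relative to a finite collection $\PP$ of virtually special subgroups, where $\PP=\{G\}$ is allowed. If one model of $G$ is ALC, in particular if one model has locally connected boundary, then every model is ALC.
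\item Let $G$ be a special group with core $C$, and suppose that $G$ contains a Morse element. The following are equivalent:
\begin{enumerate}
\item a Tits ball separates $\partial C$;
\item for every model $X$ of $G$, a Tits ball separates $\partial X$;
\item some model of $G$ is not ALC.
\end{enumerate}
If they hold, no model of $G$ has locally connected boundary.
\end{enumerate}
\end{main}

We do not prove that ALC implies local connectivity, so the question above is answered for these groups only in its asymptotic form. The closest earlier results are those of \cite{MR,HR} and, for right-angled Coxeter groups, those of Mihalik--Ruane--Tschantz \cite{MRT} and Camp--Mihalik \cite{CM}; see also Mu \cite{Mu}. Their obstructions apply to every model because they come from splittings of the group. Part (2) needs no splitting and no bound on the dimension of flats. Separating Tits balls also occur in the work of Geoghegan--Swenson on semistability \cite{GS}.

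The Main Theorem rests on a rigidity statement. A closed subset $S$ of a $\CAT(0)$ space is \emph{full} if every segment of the ambient space that ends in $S$ can be prolonged approximately within $S$ (Definition \ref{full}). An asymptotic cone of $G$ receives a $\CAT(0)$ metric from each model.

\begin{thm}\label{rigid}
Let $G$ be as in part (1) of the Main Theorem. The family of full subsets of an asymptotic cone of $G$ is the same for all models.
\end{thm}

The difficulty is that different models have different geodesics. For example, let $T$ be the Cayley tree of $F_2$, and twist the action of $F_2\times\ZZ$ on $T\times\RR$ by a homomorphism $F_2\to\RR$, as in Bowers--Ruane \cite{BR}. The subgroup $F_2$ stops being quasiconvex, and geodesics cross its cosets back and forth. So we cannot follow the geodesics of an arbitrary model through the cube complex. Instead we study the points at which $S$ fails to be full, and force them into a product of centralizers, which is convex for every model. The chains of hyperplanes used for this are a relative version of the strongly separated hyperplanes of Behrstock--Charney \cite{BC}.

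\section{Some properties of $\CAT(0)$ spaces and their full subsets}

In this section we compare ALC with local connectivity and introduce full sets. Our reference for $\CAT(0)$ geometry is \cite{BH}.

A space fails to be ALC exactly when it has a \emph{bad sequence}: a number $\epsilon>0$, points $p_n,m_n$ with $R_n=d(p_n,m_n)\to\infty$, and points $y_n,y'_n\in\Omega(p_n,m_n;o(R_n))$ in different path components of $\Omega(p_n,m_n;\epsilon R_n)$. (When $d(p,m)$ is small compared with $\epsilon R$, a segment provides the required path.)

\begin{lem}\label{lc}
If a model $X$ has locally connected boundary, then it is ALC.
\end{lem}

\begin{proof}
Suppose there is a bad sequence, and omit the index $n$. By \cite{GO} there is $D$ such that every point lies within $D$ of a ray from $p$. Choose points $z_0=y,\dots,z_l=y'$ along $[y,m]\cup[m,y']$ with gaps at most $1$, and rays $c_i$ from $p$ passing within $D$ of $z_i$.

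Fix $\eta>0$. The boundary is compact and locally path connected, and the action is cocompact. Hence there is $T$ with the following property: if two rays from a point $q$ are $10(D+1)$--close at time $T$, they are joined by a path of rays from $q$ that are pairwise $1$--close at time $1/\eta$. Apply this to the point $q_i\in c_i$ lying $T$ before the point nearest to $z_i$, and to the rays from $q_i$ to $c_i(\infty)$ and $c_{i+1}(\infty)$. By convexity, each ray $c$ of the resulting path satisfies
\[d(p,c(t))\geq d(p,q_i)+(1-\eta)t\qquad(t\geq1/\eta).\]
Evaluate these rays at $t=\max\{1/\eta,\,2R-d(p,q_i)\}$. We obtain a path whose ends are $o(R)$--close to $c_i(2R)$ and $c_{i+1}(2R)$. Its points $w$ satisfy $d(m,w)\leq R+o(R)$ and $d(p,w)\geq2(1-\eta)R$. By comparison, $\midp(p,w)$ is within $O(\sqrt\eta)R+o(R)$ of $m$. These paths, together with segments of length $o(R)$, join $y$ to $y'$. For small $\eta$ this is a contradiction.
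\end{proof}

\begin{defn}\label{full}
Let $S$ be a closed subset of a complete $\CAT(0)$ space $Z$.
\begin{enumerate}
\item $S$ is \emph{full} if $\inf_{y\in S}d(\midp(p,y),x)=0$ for all $x\in S$ and $p\in Z$.
\item $S$ is \emph{exactly full} if every nondegenerate segment $[p,x]$ with $x\in S$ is prolonged beyond $x$ by a ray contained in $S$.
\item Let $f$ be a convex $1$--Lipschitz function that decreases at unit speed along some nondegenerate segment starting at $x\in S$. Then $x$ is a \emph{tip} of $S$ for $f$ if there is $\lambda<1$ such that $f(y)-f(x)\leq\lambda d(x,y)$ for all $y\in S$ near $x$. If $f=d(p,\cdot)$, we call $x$ a \emph{simple tip}.
\end{enumerate}
\end{defn}

\begin{lem}\label{climb}
Let $y\in S$, and let $f$ be a Busemann function or the distance to a closed convex set not containing $y$. For $t>0$ and $0<\lambda<1$ there is $y'\in S$ with
\[\lambda d(y,y')\leq f(y')-f(y)\leq t\]
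such that either $f(y')=f(y)+t$ or $y'$ is a tip for $f$.
\end{lem}

\begin{proof}
Apply Ekeland's variational principle \cite{Ek} to $-f$ on the complete space $S\cap\{f\leq f(y)+t\}$.
\end{proof}

\begin{lem}\label{tips}
\leavevmode
\begin{enumerate}
\item $S$ is full if and only if it has no tip. Simple tips are dense among tips.
\item Every tip of an ultralimit of sets $S_k\subset Z_k$ is a limit of tips of the $S_k$.
\item An ultralimit of full sets is exactly full. A set is full if and only if its ultrapower is.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be a tip for $f$, and let $p$ lie on the descending segment at small distance $t$. If $y\in S$ and $d(\midp(p,y),x)\leq\eta$, then $f(y)-f(x)\geq t-2\eta$ and $d(x,y)\leq t+2\eta$. So $\eta$ is bounded away from zero. On the other hand, if $x\in S$, $d(p,x)=t$ and $B(x,3t)$ contains no simple tip, then Lemma \ref{climb} with $\lambda\to1$ gives $y\in S$ with $\midp(p,y)$ arbitrarily close to $x$. These two observations prove (1) and (2).

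In a full set, Lemma \ref{climb} gives a sequence starting at $x$ along which $d(p,\cdot)$ increases in steps of $1/k$, with gaps at most $1/(k-1)$. These sequences converge to the ray required in (3). The last assertion follows.
\end{proof}

For a Busemann function $b$, let $F_t$ be the unit speed flow towards its point at infinity. The map $F_t$ is $1$--Lipschitz, and $F_tz$ is the projection of $z$ to $\{b\leq b(z)-t\}$.

Suppose that $x_0$ is a simple tip. The \emph{blow-up} at $x_0$ is the ultralimit of $(Z,kd,x_0)$ and of $S$ as $k\to\infty$. The normalized distance functions converge to a Busemann function $b$ \cite[II.8.22]{BH}, and for some $\lambda\in(0,1)$ the limit set satisfies
\begin{equation}\label{cone}
b(y)-b(x_0)\leq\lambda\,d(x_0,y)\qquad\text{for all }y\in S.
\end{equation}

\begin{lem}\label{ascent}
Assume \eqref{cone}. For $y\in S$ and $\mu\in(\lambda,1)$, put $T=2d(x_0,y)/(\mu-\lambda)$. There are a tip $x$ and $t\in[0,T]$ with $d(F_tx,y)\leq T\sqrt{1-\mu^2}$.
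\end{lem}

\begin{proof}
Every $x\in S$ satisfies $b(x)-b(y)\leq\lambda d(x,y)+2d(x_0,y)$. So Lemma \ref{climb}, with slope $\mu$ and height greater than $T$, gives a tip $x$ with $d(x,y)\leq T$ and $t:=b(x)-b(y)\geq\mu d(x,y)$. Since $F_tx$ is the projection of $x$ to a convex set containing $y$, we have $d(F_tx,y)^2\leq d(x,y)^2-t^2$.
\end{proof}

\section{Some properties of asymptotic cones}

Our induction passes to subgroups that do not act cocompactly, so we enlarge the class of models.

\begin{defn}
A \emph{convex action} of $G$ is a proper action by semisimple isometries on a proper $\CAT(0)$ space, with quasiconvex orbits. It induces a complete $\CAT(0)$ metric on each asymptotic cone $\Cone(G)$, bi-Lipschitz to the metric induced by word length. The group $G$ has \emph{property} (E) if, in every asymptotic cone, all convex actions have the same full sets.
\end{defn}

Cones are based at the identity, and may use any countable index set and any ultrafilter along which the scales $r_n$ tend to infinity. Ultrapowers and blow-ups of cones are then cones \cite{DS}, simultaneously for all actions. Statements about sequences are meant for almost all indices. Property (E) passes from a finite index subgroup to the whole group.

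A convex action of $G$ restricts to a convex action of the centralizer $Z_G(F)$ of a finite set $F$. Indeed, by convexity $F$ has bounded displacement along any segment between points of a $Z_G(F)$--orbit. The orbit points $ho$ near this segment have $h^{-1}Fh$ in a finite set, so $h$ is boundedly close to $Z_G(F)$.

\begin{lem}\label{central}
If $H$ has property (E), then so does $\ZZ\times H$.
\end{lem}

\begin{proof}
Let $g$ generate $\ZZ$. In a convex action, $\Min(g)=\RR\times Y$ is invariant, and $H$ acts properly and semisimply on $Y$ \cite[II.6.8--10]{BH}. An orbit of $\ZZ\times H$ is at finite Hausdorff distance from $\RR\times Hy$, so the action on $Y$ is convex. Thus $\Cone(\ZZ\times H)$ is isometric to $\RR\times\Cone(H)$, and the projection to $\Cone(H)$ does not depend on the action. A full set contains every fiber that it meets, because its ultrapower does. So the full sets are the preimages of the full subsets of $\Cone(H)$.
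\end{proof}

\begin{lem}\label{product}
Let $H_1\times H_2$ be an undistorted subgroup of $G$, where each $H_i$ is the centralizer of a finite set and has property (E). Then $L=\Cone(H_1)\times\Cone(H_2)$ is convex for every convex action of $G$, and the full subsets of $L$ do not depend on the action.
\end{lem}

\begin{proof}
Let $\alpha,\beta$ be nonconstant geodesics in the two factors, parametrized on $[0,1]$, and put $\sigma(s,t)=(\alpha(s),\beta(t))$. Since the factors commute, the rows of $\sigma$ are geodesics of equal length, and so are the columns. Convexity gives
\[2d(\sigma(s,0),\sigma(s,1))\leq d(\sigma(2s,0),\sigma(0,1))+d(\sigma(0,0),\sigma(2s,1)).\]
By first variation, the angles of the quadrilateral at $\sigma(0,0)$ and $\sigma(0,1)$ add up to at least $\pi$. The same holds for the other two. Hence $\sigma$ is the affine parametrization of a flat parallelogram \cite[II.2.11]{BH}. So $L$ is convex and its midpoints are computed coordinatewise.

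Let $S\subset L$ be full for one action. After passing to an ultrapower it is exactly full. Its slices parallel to either factor are then full, and by (E) they are full for every action. A set with full slices is full, since we can treat one coordinate after the other.
\end{proof}

\begin{prop}\label{relhyp}
If $G$ is hyperbolic relative to subgroups with property (E), then $G$ has property (E).
\end{prop}

\begin{proof}
By Dru\c{t}u--Sapir \cite{DS}, quasigeodesics with endpoints in a peripheral subgroup stay near it, and each cone is tree-graded with limits of peripheral cosets as pieces. In particular, convex actions restrict to convex actions of peripheral subgroups.

Suppose that $S$ is full for $d$ but not for $d'$. After blowing up, $S$ is exactly $d$--full and \eqref{cone} holds for $d'$. Let $z\in S$. If the ray $t\mapsto F_tz$ is not contained in a piece, some point $q\neq z$ on it separates $z$ from the tail of the ray. Prolong the $d$--segment $[q,z]$ by a ray in $S$. The flow line of each point $y$ of this prolongation passes through $q$, so $b(y)=b(q)+d'(q,y)$. This contradicts \eqref{cone}.

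Thus every flow line starting in $S$ lies in a piece. These rays are asymptotic, so they lie in a single piece $P$. Now $S$ is $d$--full in $P$ and has the $d'$--tip $x_0$ in $P$, contrary to the hypothesis.
\end{proof}

\section{Some properties of special groups}

Let $A$ be a right-angled Artin group and $\tilde A$ the universal cover of its Salvetti complex. Hyperplanes are labelled by vertices of the defining graph, and crossing hyperplanes have adjacent labels. For a set $\Lambda$ of vertices, $A_\Lambda$ is the subgroup it generates and $\Lambda^\perp$ is the set of vertices adjacent to all of $\Lambda$. A \emph{$\Lambda$--coset} is the convex subcomplex spanned by some $gA_\Lambda$. A nonempty $\Lambda$ is \emph{irreducible} if it is not a join. Conjugates of the $A_\Lambda$ are \emph{parabolic}. The \emph{rank} of a group is the largest rank of a free abelian subgroup.

We use gates, the Helly property of convex subcomplexes, and the following standard facts.
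\begin{enumerate}
\item[(S1)] Parabolic subgroups, centralizers of elements of $A$, and finite intersections of special subgroups of $A$ are special. If a special subgroup $H$ lies in $A_\Theta\times A_{\Theta'}$, then $(H\cap A_\Theta)\times(H\cap A_{\Theta'})$ has finite index in $H$. (See \cite{Fi}.)
\item[(S2)] Let $g\neq1$ be cyclically reduced with set of letters $\Sigma$, and let $\Sigma_1$ be an irreducible join factor of $\Sigma$. Then $Z_A(g)\leq\langle r\rangle\times A_{\Sigma_1^\perp}$ for some $r\in A_{\Sigma_1}$. Every $a$ for which $a^{-1}ga$ is cyclically reduced lies in $A_{\Sigma\cup\Sigma^\perp}$. (See \cite{Se}.)
\item[(S3)] Every subgroup lies in a smallest parabolic subgroup. The normalizer of $A_\Theta$ is $A_\Theta\times A_{\Theta^\perp}$. (See \cite{AM}.)
\item[(S4)] If the smallest parabolic subgroup containing a special group $H$ is $A_\Theta$ with $\Theta$ irreducible, then $H$ contains a Morse element. (See \cite{MO,BC}.)
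\end{enumerate}

\begin{lem}\label{helly}
\leavevmode
\begin{enumerate}
\item Suppose that every hyperplane separating two members of a family of finite convex subcomplexes has its label in $\Lambda$. Then some $\Lambda$--coset meets all members.
\item Suppose that a $(\Lambda\cup\Lambda^\perp)$--coset $Q$ is crossed by a hyperplane $H_v$ labelled $v$ for each $v\in\Lambda$. Then every hyperplane crossing all the $H_v$ crosses $Q$. In particular the $H_v$ determine $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Collapsing the hyperplanes with labels in $\Lambda$ gives a $\CAT(0)$ cube complex whose vertices are the $\Lambda$--cosets. The images of the members are finite, convex and pairwise intersecting, so they have a common vertex.

(2) Suppose that $K$ crosses all the $H_v$ but not $Q$. Take a shortest path from $Q$ to the far side of $K$. Its first edge is dual to a hyperplane separating these two sets, which therefore crosses all the $H_v$. The edge has its label in $\Lambda^\perp$, so it lies in $Q$, a contradiction. Uniqueness follows because distinct cosets are separated by a hyperplane.
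\end{proof}

\begin{lem}\label{center}
Let $H$ be special, and let $A_\Theta$ be the smallest parabolic subgroup containing it. If a nontrivial element of $A_\Theta$ centralizes $H$, then $H$ has nontrivial center and is virtually $\ZZ\times H'$ with $H'$ special.
\end{lem}

\begin{proof}
After conjugating in $A_\Theta$, (S2) gives $H\leq\langle r\rangle\times A_{\Sigma_1^\perp}$ with $\Sigma_1\subset\Theta$. By minimality $H$ is not contained in $A_{\Sigma_1^\perp}$. Now apply (S1).
\end{proof}

\begin{lem}\label{envelope}
Let $G$ be special, and assume that special groups of smaller rank have property (E). Any two commuting infinite finitely generated subgroups $K',K''$ of $G$ lie in a special subgroup $H\leq G$ with the following property: $\Cone(H)$ is convex for every convex action of $G$, and its full subsets do not depend on the action.
\end{lem}

\begin{proof}
Put $H_2=Z_G(K')\supset K''$ and $H_1=Z_G(H_2)\supset K'$. These subgroups are special, and $H_2=Z_G(H_1)$. If $H_1\cap H_2$ contains some $g\neq1$, take $H=Z_G(g)$ and use Lemmas \ref{center} and \ref{central}.

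Otherwise $H_2$ has trivial center. Conjugate so that the smallest parabolic subgroup containing it is $A_\Theta$. By (S3) and Lemma \ref{center}, the centralizer of $H_2$ in $A$ is $A_{\Theta^\perp}$. Thus $H_1=G\cap A_{\Theta^\perp}$, and hence $H_2=G\cap A_\Theta$. Both have smaller rank than $G$, and their product has finite index in $H=G\cap A_{\Theta\cup\Theta^\perp}$. Apply Lemma \ref{product}.
\end{proof}

\section{The connection between the $\CAT(0)$ geometry and the cubical geometry}

This section contains the main argument.

\begin{thm}\label{special}
Special groups have property (E).
\end{thm}

We use induction on the rank. Let $G$ have core $C$. On $\Cone(G)=\Cone(C)$ let $d_0$ be the cubical $\CAT(0)$ metric and $\rho$ the combinatorial metric. It suffices to compare each convex action with the cubical one. So suppose that some set is $d$--full but not $d'$--full, where one of $d,d'$ is $d_0$.

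A \emph{configuration} is a cone $Z$ of $G$ with an exactly $d$--full set $S$, a point $x_0\in S$ and a $d'$--Busemann function $b$, such that \eqref{cone} holds for $d'$. Blowing up at a simple $d'$--tip produces a configuration. Let $B$ denote the set of $d'$--tips of $S$. Below, the constants $c>0$ and those implicit in $O(R)$ depend only on $\lambda$ and the two actions.

A \emph{wall} $H$ is a sequence of cooriented hyperplanes of $C$. Its \emph{sides} $H^\pm\subset Z$ are the limits of the half-spaces. A point is \emph{strictly} on one side if it is not on the other, and $H$ \emph{separates} two points if they are strictly on opposite sides. Labels, crossing and nesting refer to the hyperplanes. Since $C$ is finite dimensional, distinct points are separated by a wall. The \emph{support} of a subset of $Z$ is the set of labels of the walls that separate two of its points.

Fix a configuration for which the support $\Lambda$ of $B$ is as small as possible.

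\begin{lem}\label{support}
The set $\Lambda$ is nonempty, and every nonempty relatively open subset $U$ of $B$ has support $\Lambda$.
\end{lem}

\begin{proof}
If $B=\{x_0\}$, then Lemma \ref{ascent} with $\mu\to1$ shows that $S$ lies in the flow line of $x_0$. This is impossible, because $S$ contains a $d$--geodesic line.

Blow up at a simple tip in $U$. By Lemma \ref{tips}, the tips of the new configuration are limits of points of $U$. A wall separating two of them gives walls with the same label separating points of $U$. Now use minimality.
\end{proof}

Fix an irreducible join factor $\Lambda_1$ of $\Lambda$. Then $\Lambda\subset\Lambda_1\cup\Lambda_1^\perp$.

\begin{lem}
There are $(\Lambda_1\cup\Lambda_1^\perp)$--cosets whose intersections $M_n$ with $C$ converge to a set $M\supset B$.
\end{lem}

\begin{proof}
Choose a finite set $B_0\subset B$ and, for each $v\in\Lambda_1$, a wall $H_v$ labelled $v$ that separates two points of $B_0$. Given $y\in B$ and a small $\eta>0$, take cubical neighborhoods in $C$ of radius $\lfloor\eta r_n\rfloor$ around representatives of the points of $B_0\cup\{y\}$. By Lemma \ref{helly}(1), a single coset meets them all. It is crossed by every $H_v$, so by Lemma \ref{helly}(2) it does not depend on $y$ or $\eta$.
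\end{proof}

Write $M_n=M'_n\times M''_n$, where the factors have labels in $\Lambda_1$ and $\Lambda_1^\perp$ respectively. Since $C/G$ is finite, we may assume that the $M_n$ are translates of one subcomplex, on which the intersection of $G$ with a parabolic subgroup acts cocompactly.

A \emph{block} is a finite sequence of walls with decreasing positive half-spaces whose set of labels is $\Lambda_1$. A \emph{chain} is a concatenation of blocks whose positive half-spaces still decrease. Let $E_j$ denote the last wall of the $j$th block.

\begin{lem}\label{chain}
For each $k$ there are $z_1,z_2\in B$ and a chain of $k$ blocks such that $z_1$ is strictly on the negative side of every wall, $z_2$ is strictly on the positive side, and $\rho(E_j^-,E_{j+1}^+)>0$ for all $j$.
\end{lem}

\begin{proof}
Start with a wall that has its label in $\Lambda_1$ and separates a point $z_1\in B$, on its negative side, from another point of $B$. Suppose that $y\in B$ is strictly on the positive side of the last wall $H$ constructed, and let $v\in\Lambda_1$ be non-adjacent to the label of $H$. By Lemma \ref{support}, a wall $H'$ labelled $v$ separates two points of $B$ as close to $y$ as we wish. It does not cross $H$, so we can coorient it with positive half-space inside that of $H$. Replace $y$ by the point on its positive side and continue. Since $\Lambda_1$ is irreducible, this produces blocks.

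Construct block $j+1$ in a very small neighborhood of the point $y$ reached at $E_j$, and represent the finitely many points used by vertices of $M_n$. The number of hyperplanes $K$ separating $E_j^-$ from all these points is then at least linear in $r_n$. Each $K$ crosses $M_n$ but not $E_j$, so its label is in $\Lambda_1$. The wall of block $j+1$ with that label does not cross $K$, and therefore lies beyond it. Thus $K$ separates $E_j^-$ from $E_{j+1}^+$.
\end{proof}

Fix such a chain with $k$ large. Its walls cross $M_n$. By Lemma \ref{helly}(2) and the Helly property,
\begin{equation}\label{cross}
\text{every hyperplane of $C$ that crosses a whole block crosses $M''_n$.}
\end{equation}

\begin{lem}\label{neck}
A path of $\rho$--length $\ell$ whose endpoints lie on opposite sides of $j$ consecutive blocks passes within $\ell/j$ of $M$. If $M''_n$ is bounded, it passes within $\ell/j+\rho(z_1,z_2)$ of $z_1$.
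\end{lem}

\begin{proof}
Some subpath of length at most $\ell/j$ has its endpoints $p,q$ on opposite sides of a block. A hyperplane separating the combinatorial interval between $p_n$ and $q_n$ from $M_n$ would cross that block, contrary to \eqref{cross}. So the interval meets $M_n$. Similarly, every hyperplane separating it from the interval between representatives of $z_1$ and $z_2$ crosses $M''_n$.
\end{proof}

The next three lemmas give a contradiction.

\begin{lem}\label{unbounded}
The factor $M''_n$ is unbounded.
\end{lem}

\begin{proof}
Suppose it is bounded. By \eqref{cross}, boundedly many hyperplanes of $C$ cross a whole block. Prolong the $d$--segment $[z_1,z_2]$ by two rays in $S$ to a line $\gamma$. We claim that the ray from $z_2$ misses $E_{k-2}^-$.

Suppose not. By Lemma \ref{chain}, for each $N$ there are nested walls $K_0,\dots,K_N$ between $E_{k-2}$ and $E_{k-1}$ with $\rho(K_i^-,K_{i+1}^+)>0$, such that $\rho(K_N^-,E_{k-1}^+)$ has a positive lower bound independent of $N$. A fixed segment of $\gamma$ passes all of them before $z_2$ and again after $z_2$. For some $i$, both passages between $K_i^-$ and $K_{i+1}^+$ have length at most a constant times $1/N$.

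Take the endpoint in $K_{i+1}^+$ of each passage, and let $a_n,a'_n$ be their gates on the negative half-space of $K_i$. For large $N$, the limits $a,a'$ are distinct and the $d$--segment $[a,a']$ passes close to $z_2$. So the last block separates $a$ from a point $e\in[a,a']$.

Let $w_n$ be the word read along a shortest path from $a_n$ to the positive half-space of $K_{i+1}$. This path crosses exactly the hyperplanes separating the two half-spaces, while every hyperplane separating $a_n$ from $a'_n$ crosses both half-spaces. So every letter of $a_n^{-1}a'_n$ is adjacent to every letter of $w_n$. The length of $w_n$ tends to infinity and $C/G$ is finite. Hence some $g_n\in G\smallsetminus\{1\}$ carries one vertex of a bounded initial part of the path to another. Then $a_n^{-1}g_na_n$ is a bounded word in the letters of $w_n$, and $g_n$ moves both $a_n$ and $a'_n$ a bounded distance. Displacement is convex in the space defining $d$, and orbits there are quasiconvex. So $e$ has representatives $e_n\in C$ that $g_n$ also moves a bounded distance.

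Let $\Sigma$ be the set of letters of a cyclic reduction of $g_n$. By (S2), the vertices $a_n,a'_n,e_n$ are boundedly close to a $g_n$--invariant $(\Sigma\cup\Sigma^\perp)$--coset $P_n$. The last block crosses $P_n$, so $\Lambda_1\subset\Sigma$ or $\Lambda_1\subset\Sigma^\perp$. In the first case, all but boundedly many hyperplanes between $a_n$ and $a'_n$ cross the block, because they cross the product $P_n$ and have labels in $\Sigma^\perp$. In the second case the same holds for the hyperplanes between $a_n$ and $g_n^la_n$, for every $l$. Both cases are impossible, and the claim follows. Symmetrically, the ray from $z_1$ misses $E_2^+$.

For large $R$, take points $y_1,y_2$ on the two rays with $d'(x_0,y_i)=R$. By \eqref{cone},
\[d'(x_0,F_ty_i)\geq\max\{R-t,\ t-\lambda R\}\geq(1-\lambda)R/2.\]
Follow both flow lines for time $4R$ and join their ends by a segment. This gives a path of length $O(R)$ that stays $cR$ away from $x_0$ and crosses $k-4$ blocks. For large $k$ this contradicts Lemma \ref{neck}.
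\end{proof}

The factor $M'_n$ is unbounded by Lemma \ref{chain}. So by (S1), a product of two infinite special subgroups of $G$ acts cocompactly on $M_n$. Apply Lemma \ref{envelope}, choose a sufficiently thick core, and translate it. We obtain convex subcomplexes $L_n$ with $M_n\subset L_n\subset C$ whose limit $L$ is convex for both $d$ and $d'$, and has the same full subsets for both. Put $u=d'(\cdot,L)$.

\begin{lem}\label{inside}
Some point of $B$ has a neighborhood in $S$ that is contained in $L$.
\end{lem}

\begin{proof}
Otherwise there are points $z'_1,z'_2\in S\smallsetminus L$ so close to $z_1,z_2$ that the chain separates them. Choose walls $K_i$ with $L_n$ in the negative half-space and with $z'_i$ strictly on the positive side. By \eqref{cross}, $K_1$ is disjoint from some wall of the first block, so $K_1^+\subset E_1^-$. Likewise $K_2^+\subset E_{k-1}^+$.

The set $S$ has no $d_0$--tip outside $L$: if $d_0=d$ it has none at all, and if $d_0=d'$ they lie in $M$. So Lemma \ref{climb}, applied to $d_0(\cdot,K_i^-)$, gives for large $R$ points $y_i\in S\cap K_i^+$ with $u(y_i)\geq cR$ and $d'(x_0,y_i)=O(R)$.

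Apply Lemma \ref{ascent} to $y_i$. The resulting tip $x$ lies in $L$, so $s\mapsto u(F_sx)$ is convex and vanishes at $0$. Thus $u(F_{t+s}x)\geq(1+s/T)\,u(F_tx)$, where $T=O(R)$. Letting $\mu\to1$, we get
\[u(F_sy_i)\geq c(R+s)\qquad(s\geq0).\]
Follow both flow lines for a large multiple of $R$ and join their ends. This gives a path of length $O(R)$ that stays $cR$ away from $L\supset M$ and crosses $k-2$ blocks. For large $k$ this contradicts Lemma \ref{neck}.
\end{proof}

Blow up at a simple tip in this neighborhood, and keep the names $M$ and $L$ for the limit sets. The new tips lie in $M$, and their support is $\Lambda$ by minimality. So Lemmas \ref{support}, \ref{chain} and \ref{neck} still apply, and now $S\subset L$. The following lemma therefore completes the proof of Theorem \ref{special}.

\begin{lem}
The set $S$ is not contained in $L$.
\end{lem}

\begin{proof}
Suppose it is. Then $S$ is $d$--full in $L$, and hence $d'$--full in $L$. For $z\in S$ and $p\in L$ we have $b(z)-b(p)\leq\lambda d'(z,p)$. Indeed, otherwise we prolong $[p,z]$ by a ray in the ultrapower of $S$, and convexity of $b$ contradicts \eqref{cone}. It follows that
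\[t=b(z)-b(F_tz)\leq\lambda t+(1+\lambda)\,d'(p,F_tz),\]
so $u(F_tz)\geq(1-\lambda)t/2$ for all $z\in S$.

Take a chain of $k$ blocks as in Lemma \ref{chain}, with first wall $H$. Apply Lemma \ref{climb} in $(L,d_0)$ repeatedly, with steps of height $1$, to the distance from $\lim(H_n^+\cap L_n)$. We get a sequence of $R$ points of $S$ with bounded gaps, leading from $z_1$ to a point $y_1$ at distance at least $R$ from this set. The gate map to $L_n$ preserves $H_n^+$, so $\rho(y_1,H^+)\geq R$. In the same way we go from $z_2$ to a point $y_2$ with $\rho(y_2,E_k^-)\geq R$.

Apply $F_t$ to the combined sequence, where $t$ is a small fixed multiple of $R$, and join consecutive points by segments. For large $R$, the resulting path has length $O(R)$, crosses all $k$ blocks, and stays $cR$ away from $L$. This contradicts Lemma \ref{neck}.
\end{proof}

Theorem \ref{rigid} follows from Theorem \ref{special} and Proposition \ref{relhyp}.

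\section{The connection between full sets and the boundary}

In this section $G$ contains a Morse element and is not virtually cyclic, and $X$ is a model of $G$. We identify elements of $G$ with points of an orbit $Go$.

Fix three Morse quasigeodesic rays $\omega_1,\omega_2,\omega_3$ in $G$ that start at the identity and are pairwise at infinite Hausdorff distance. A \emph{coloring} $\chi$ assigns $0$ or $1$ to each pair $(g,i)$, which we think of as the ray $g\omega_i$. For each $g$, two of the three rays have the same color, and we call their union a \emph{line} of that color. Let $U_0$ and $U_1$ be the unions of the lines of each color, so that $G=U_0\cup U_1$. Let $S(\chi)$ be the set of elements within word distance $1$ of both $U_0$ and $U_1$. These sets do not depend on $X$. Every path in $X$ from $U_0$ to $U_1$ passes boundedly close to $S(\chi)$.

Morse geodesics in $X$ are contracting \cite{CS}, so lines are uniformly close to uniformly contracting geodesics. Considering the projection of a point $p$ to a line gives the following.
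\begin{quote}
$(*)$ For every $p\in X$ and every point $z$ of a line, one of the two halves of the line starting at $z$ is uniformly Hausdorff close to a subray of a geodesic ray from $p$.
\end{quote}

\begin{prop}\label{criterion}
The model $X$ is ALC if and only if, in every asymptotic cone, every limit $S=\lim S(\chi_n)$ is full.
\end{prop}

\begin{proof}
Let $X$ be ALC, $x\in S$ and $p\neq x$. By $(*)$, both $U_0$ and $U_1$ meet $\Omega(p_n,x_n;o(r_n))$. For each $\epsilon>0$ they are joined by a path in $\Omega(p_n,x_n;\epsilon r_n)$, and this path passes near $S(\chi_n)$. So $S$ is full.

Conversely, take a bad sequence and translate it so that $(p_n)$ is bounded. Let $W_n$ be the path component of $\Omega(p_n,m_n;\epsilon R_n)$ containing $y_n$. Give $g\omega_i$ the color $1$ exactly when the geodesic ray from $p_n$ to its endpoint is in $W_n$ at time $2R_n$. In the cone with scales $R_n$ we have $m=\midp(p,y)=\midp(p,y')$.

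We may assume $\epsilon<1$. Call a point $z$ of the cone \emph{decided} if $d(p,z)=2-\epsilon/4$ and $d(\midp(p,z),m)<\epsilon/4$. Let $z=(z_n)$ be decided. By $(*)$, every line passing within word distance $1$ of $z_n$ has color $1$ if $z_n\in W_n$, and color $0$ otherwise. In particular $z\notin S$.

The segments $[m,y]$ and $[m,y']$ contain decided points $z,z'$ with $z_n\in W_n$ and $z'_n\notin W_n$. Hence $S$ contains a point $x$ of $[z,m]\cup[m,z']$, and $m\in[p,x]$. If $S$ were full, Lemma \ref{climb} for $d(p,\cdot)$, starting at $x$ with slope close to $1$, would give a decided point of $S$.
\end{proof}

Recall that the asymptotic slope of the Busemann function of $\xi$ along a ray to $\zeta$ is $-\cos\angle(\xi,\zeta)$.

\begin{prop}\label{ball}
If $X$ is not ALC, then a Tits ball separates $\partial X$.
\end{prop}

\begin{proof}
There is $\lambda\in(0,1)$ such that, for every $R$, we can find $\chi$, $x\in S(\chi)$ and $p$ with $d(p,x)\geq R$ and
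\[d(p,y)-d(p,x)\leq\lambda d(x,y)+1\qquad\text{for all }y\in S(\chi)\cap B(x,R).\]
Otherwise, concatenating steps that violate this inequality would show that all limits are full, contrary to Proposition \ref{criterion}.

Translate $x$ to $o$ and pass to a limit as $R\to\infty$. We get sets $U_0,U_1$ covering $G$ and a Busemann function $b$, with $b(y)\leq\lambda d(o,y)+1$ on the set $S$ of elements within word distance $1$ of both. Let $W\subset\partial X$ be the set of points at which the slope of $b$ exceeds $\lambda$. It is the complement of a Tits ball.

Let $\zeta\in W$, and let $q$ lie far out on the ray from $o$ to $\zeta$. The set of points $y$ for which $[o,y]$ meets $B(q,1)$ is connected, and by convexity of $b$ it is far from $S$. So the orbit points near it all lie in just one of $U_0,U_1$. This defines a locally constant function $W\to\{0,1\}$. By $(*)$, each $U_i$ follows a ray along which $b$ has slope $1$, so both values occur.
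\end{proof}

\begin{prop}\label{cubical}
Suppose that $G$ is special with core $C$. If $C$ is ALC, then no Tits ball separates $\partial C$.
\end{prop}

\begin{proof}
Suppose that the complement of a Tits ball about $\xi$ is the disjoint union of nonempty open sets $W_0,W_1$. Give $g\omega_i$ the color $1$ exactly when its endpoint is in $W_1$, and put $S=S(\chi)$. By $(*)$, lines passing sufficiently close to a point of $W_i$ have color $i$. So $S$ is nonempty, and its limit points lie in the ball. Let $b$ be the Busemann function of $\xi$. Given $\lambda\in(0,1)$, we will find a limit point of $S$ at which $b$ has slope at least $\lambda$. This is a contradiction.

\smallskip\noindent\emph{Step 1: ascending inside a pocket.}
Coorient the hyperplanes so that the ray from $o$ to $\xi$ is eventually on the negative side, and put $f_H=d(\cdot,H^-)$. A \emph{pocket} is a nonempty intersection of finitely many positive half-spaces. After discarding redundant ones, their hyperplanes cross pairwise, so there are at most $n=\dim C$ of them. The \emph{depth} of a point is the minimum of the corresponding $f_H$.

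Take $N$ large and $\delta=1/(10(N+n))$. By Proposition \ref{criterion} there is $R$ such that, whenever $x\in S$ and $d(p,x)=R$, some $y\in S$ satisfies $d(\midp(p,y),x)\leq\delta R$. Then $d(x,y)\leq(1+2\delta)R$, and
\[f(y)\geq2f(x)-f(p)-2\delta R\]
for every convex $1$--Lipschitz function $f$.

Start at a point of $S$ of depth at least $2R$. Make $N$ such moves with $p$ on the ray to $\xi$. Then, for each hyperplane $H$ of the pocket, make one move with $p$ on the shortest segment to $H^-$. In all these moves $f_{H'}(p)\leq f_{H'}(x)$ for every hyperplane $H'$ of the pocket. So the depth never falls below $R$, and over the whole cycle each $f_H$ increases by at least $R/2$. For large $N$, the gain in $b$ exceeds $\lambda$ times the distance travelled. Repeating the cycle gives points $y\in S$ that are arbitrarily far away and arbitrarily deep, with $b(y)-b(o)\geq\lambda d(o,y)$.

\smallskip\noindent\emph{Step 2: a minimal pocket.}
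For a pocket $P$, let $S_P$ be the set of points of $S$ of depth at least $2R$. Let $D(y)$ be the smallest convex subcomplex of $C$ containing $B(y,2R)$. The \emph{type} of $P$ is the set of labels of the hyperplanes that separate $D(y)$ from $D(y')$ for some $y,y'\in S_P$. Choose $P$ with $S_P\neq\varnothing$ and minimal type $\Lambda$. By Step 1, $\Lambda\neq\varnothing$. By Lemma \ref{helly}, the intersection $Q$ of $C$ with some $\Lambda$--coset meets $D(y)$ for all $y\in S_P$. Write $Q=Q_1\times\dots\times Q_l$ according to the irreducible join factors $\Lambda_i$ of $\Lambda$.

If $H$ witnesses a label of the type, then $S_{P\cap H^+}$ is nonempty, and $P\cap H^+$ again has type $\Lambda$. As in Lemma \ref{chain}, we obtain an infinite chain of $\Lambda_i$--blocks of hyperplanes in each $Q_i$, such that for each $j$ the subpocket beyond the first $j$ blocks of all the chains contains a point of $S$ of depth at least $2R$. Fix a vertex $q\in Q$ on the negative side of all chains. By Step 1 there are vertices $y_j\in Q$, boundedly close to $S$ and beyond $j$ blocks in every factor, with $b(y_j)\geq\lambda d(q,y_j)-O(1)$.

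Pass to a subsequence with $y_j\to\zeta$. Let $y'_j\in Q$ be a vertex near the point at distance $d(q,y_j)$ on the ray from $q$ to $\zeta$, separated from $q$ only by hyperplanes that this ray crosses. In each factor $Q_i$, the distances of $y_j$ and $y'_j$ from $q$ differ by $o(d(q,y_j))$.

\smallskip\noindent\emph{Step 3: comparing $b(y_j)$ with $b(y'_j)$.}
A hyperplane of $Q_i$ separating $q$ from $y_j$ does not cross the hyperplane with the same label in the second block. So, outside a finite set $\mathcal F$ independent of $j$, it lies beyond the first block. The same then holds for $y'_j$.

Let $x$ be a vertex far out along the ray to $\xi$, on the negative side of all chains. Suppose that a hyperplane separating $x$ from $q$ crosses a hyperplane beyond the first block of $Q_i$. Then it crosses that whole block, so by Lemma \ref{helly}(2) it crosses every hyperplane of $Q_i$.

Collapse $\mathcal F$; this changes distances by at most $\#\mathcal F$. Let $I_0$ be the combinatorial interval from $q$ to $x$, and let $I_i$ be the interval from $q$ to $y_j$ in the factor $Q_i$. By the last paragraph, the interval from $x$ to $y_j$ is the subcomplex
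\[\{\,(s_0,\dots,s_l)\in I_0\times\dots\times I_l\mid\text{for each $i\geq1$, $s_i=q$ or $s_0\in J_i$}\,\},\]
where the subcomplexes $J_i\subset I_0$ do not depend on $y_j$. The interval from $x$ to $y'_j$ has the same description with factors $I'_i$.

Map $I'_i$ to the segment from $q$ to $y_j$ in $I_i$, using the distance from $q$ truncated at the length of that segment. These maps are $1$--Lipschitz and fix $q$, so together they give a length non-increasing map between the two intervals. Hence
\[d(x,y_j)\leq d(x,y'_j)+o(d(q,y_j)),\]
uniformly in $x$. Letting $x\to\xi$ gives $b(y'_j)\geq(\lambda-o(1))\,d(q,y_j)$. So the slope of $b$ at $\zeta$ is at least $\lambda$.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of part (1)]
A model with locally connected boundary is ALC by Lemma \ref{lc}. In particular, all models of a virtually cyclic group are ALC, so assume that $G$ is not virtually cyclic.

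Suppose first that $G$ contains a Morse element. The sets $S(\chi)$ do not depend on the model, and by Theorem \ref{rigid} neither does the fullness of their limits. Proposition \ref{criterion} gives the result. This covers the case in which the peripheral subgroups are proper \cite{DMS}.

It remains to treat virtually special groups, and we use induction on the rank. A model of $G$ is a model of each finite index subgroup. By (S4) and (S1), we may assume that $G=G_1\times G_2$, where the factors are infinite special groups of smaller rank. If $G$ has nontrivial center, we may take $G_1=\ZZ$ by Lemma \ref{center}.

Every model $X$ then contains a convex quasi-dense subspace $X_1\times X_2$, where $X_i$ is a model of $G_i$. For $G_1=\ZZ$ it is the minimal set of a generator. For trivial center this is the splitting theorem for geometric actions of products \cite{Ho,Mo}. Projection to this subspace moves points a bounded distance, and its midpoints are computed coordinatewise. So $X$ is ALC if and only if $X_1$ and $X_2$ are. By induction, this does not depend on $X$.
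\end{proof}

\begin{proof}[Proof of part (2)]
If $G$ is cyclic, all three statements are false. Otherwise (a) implies (c) by Proposition \ref{cubical}. By part (1), statement (c) implies that no model is ALC. This gives (b) by Proposition \ref{ball}, and the final assertion by Lemma \ref{lc}. Finally, (b) implies (a) because $C$ is a model.
\end{proof}

\end{document}
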